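# A short proof of Brudnyi's theorems on hulls of rectifiable curves and algebras of BV functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi proved that the polynomial hull of a compact subset of a continuum of finite length has vanishing second Čech cohomology. He deduced projective freeness and stable rank one for Banach algebras of functions of bounded variation. We give a short direct proof. The cohomology is generated by classes supported on small analytic discs, and each generator is pulled back from a polynomially convex subset of $\mathbb C^2$, where it vanishes. The argument also yields a stronger stable rank theorem.

## 1. Results

We write $H^k$ for Čech cohomology with integer coefficients, $\dim$ for covering dimension, $\mathscr H^k$ for Hausdorff measure, and $\widehat K$ for the polynomial hull of $K$.

Call a compact set $\Gamma\subset\mathbb C^n$ *admissible* if it lies in a compact connected set of finite $\mathscr H^1$-measure. Images of admissible sets under polynomial maps are admissible.

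**Theorem 1.** *Let $\Gamma$ be admissible and $X=\widehat\Gamma$. Then $\dim X\le2$ and $H^2(X)=0$. More generally, $H^2(X,Z)=0$ if $Z=X\cap\{q=0\}$ for a polynomial $q$.*

Let $A$ be a complex Banach algebra of bounded functions on a compact interval $I$, containing the constants. Let $\mathfrak M$ be its maximal ideal space. The algebra is *weakly inverse-closed* if $1-f$ is invertible whenever $\sup_I|f|<1$. Equivalently,
$$|\chi(f)|\le\sup_I|f|\qquad(f\in A,\ \chi\in\mathfrak M).\tag{1}$$
This holds for uniformly closed algebras and for all closed unital subalgebras of $BV(I)$, $AC(I)$, $\mathrm{Lip}(I)$ and $C^k(I)$.

**Theorem 2.** *Suppose that $A$ is weakly inverse-closed and that $A\cap BV(I)$ is dense in $A$.*

*(a) $\dim\mathfrak M\le2$ and $H^2(\mathfrak M)=0$.*

*(b) For every finitely generated projective $A$-module $M$ there are idempotents $p_1,\dots,p_k\in A$ such that $M=\bigoplus p_iM$ and each $p_iM$ is a free $p_iA$-module. In particular, $A$ is projective free if $A\subset C(I)$.*

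*(c) If $A\subset BV(I)$, then $A$ has Bass stable rank one: whenever $aA+bA=A$, the coset $a+bA$ contains an invertible element.*

These theorems are due to Brudnyi [3]. His preprint uses (1) implicitly, by identifying $\mathfrak M$ with the maximal ideal space of the uniform closure of $A$. The journal version assumes weak inverse-closedness explicitly. Section 6 shows that (a), (b) and (c) all fail without it.

### The previous proof

The only earlier proof I know is Brudnyi's. It rests on the classical theorems (A) and (B) of Section 2. To prove $H^2(\widehat\Gamma)=0$, he does the following:

- He parametrizes a continuum containing $\Gamma$ and forms a Banach algebra of Lipschitz functions.
- He represents cohomology classes by idempotent $2\times2$ matrices over this algebra, using Hopf's classification theorem and Novodvorskii–Taylor theory.
- He descends a line bundle from the quadric of rank-one idempotents to a subset of $\mathbb C^2$, treating the exceptional fibres separately.
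- He concludes with (B) and two applications of Hopf's extension theorem.

For (c) he also uses auxiliary algebras $\mathbb C+J$ and a theorem of Suárez.

### What is new

Section 3 derives Theorem 1 directly from (A) and (B), with no parametrization, Banach algebras, idempotents, vector bundles or homotopy classification. The idea is to treat one analytic disc at a time, so that the map to $\mathbb C^2$ needs to be controlled over only one point. Mapping to $\mathbb C^2$ in order to use (B) is Brudnyi's idea. Pairs of polynomials isolating a point of a hull appear, for another purpose, in Izzo–Stout [9].

The deductions of Theorem 2(a) and (b) are standard and follow [3]. Since our proof gives the relative group $H^2(X,Z)$ at no extra cost, (c) takes only a few lines. We also obtain the following extension, which is not needed for Theorems 1 and 2.

**Theorem 3.** *In Theorem 1, $H^2(X,Z)=0$ for every compact polynomially convex $Z\subset X$. In Theorem 2(c), the assumption $A\subset BV(I)$ can be dropped.*

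## 2. Background

We use the same two facts about polynomial hulls as [3].

**(A)** (Alexander [1].) *If $\Gamma\subset\mathbb C^n$ is admissible, then $\widehat\Gamma\setminus\Gamma$ is a possibly empty analytic subset of $\mathbb C^n\setminus\Gamma$ of pure dimension one.*

**(B)** ([11, Cor. 2.3.6]; see also [2].) *If $Y\subset\mathbb C^2$ is compact and polynomially convex, then $H^2(Y)=0$.*

Fact (B) is the usual consequence of Morse theory: critical points of a strictly plurisubharmonic function on $\mathbb C^2$ have index at most two.

We also use three textbook facts from topology.

**(T1)** For a compact pair, $H^k(X,Z)=H^k_c(X\setminus Z)$. A map of compact pairs $(X,Z)\to(Y,T)$ that takes $X\setminus Z$ homeomorphically onto $Y\setminus T$ induces an isomorphism in cohomology [5, Ch. X].

**(T2)** If $S\subset\mathbb C^n$ is compact and $\mathscr H^{k+1}(S)=0$, then $\dim S\le k$. Hence $H^{k+1}(S,S')=0$ for every closed $S'\subset S$ [8, Chs. VII–VIII].

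**(T3)** If one open disc $D$ is chosen in each component of a Riemann surface $R$, the images of the groups $H^2_c(D)$ generate $H^2_c(R)$. This is Poincaré duality, $H^2_c(R)\cong H_0(R)$.

## 3. Proof of Theorem 1

By (A), $V=X\setminus\Gamma$ is an analytic curve, so its singular set $V_{\rm sing}$ is countable and closed in $V$. Thus $\mathscr H^3(X)=0$, and $\dim X\le2$ by (T2). It remains to prove that $H^2(X,Z)=0$. The choice $q=1$ then gives $H^2(X)=0$.

**Step 1: discs generate the cohomology.** The set $S=\Gamma\cup V_{\rm sing}$ is compact and $\mathscr H^2(S)=0$. Therefore
$$H^2(S\cup Z,Z)\cong H^2(S,S\cap Z)=0.$$
The open subset $R=X\setminus(S\cup Z)$ of $X$ is a Riemann surface, possibly empty or disconnected. By the exact sequence of the triple $(X,S\cup Z,Z)$, the map $H^2_c(R)\to H^2(X,Z)$ is onto. By (T3), it suffices to find in each component $C$ of $R$ one disc $D$ for which
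$$H^2_c(D)=H^2(X,X\setminus D)\longrightarrow H^2(X,Z)\quad\text{is zero.}\tag{2}$$

**Step 2: two polynomials isolate a point of $C$.** Since $q$ has no zeros on $C$, one of $q,qz_1,\dots,qz_n$ is nonconstant on $C$. Call it $f$. The compact set $f(\Gamma)\cup\{0\}$ has area zero. So there is an open disc $N\subset C$ on which $f$ is injective and takes no value in this set. Fix $x\in N$.

The fibre $X\cap\{f=f(x)\}$ misses $\Gamma$. It is therefore a compact analytic subset of $\mathbb C^n\setminus\Gamma$, and hence finite. Choose a polynomial $h$ equal to $1$ at $x$ and to $0$ on the rest of the fibre, and put
$$\pi=(f,qh):X\to\mathbb C^2 .$$
Then $\pi$ is injective on $N$, and $x$ is the only point of $X$ mapped to $\pi(x)$.

Set
$$T=\pi(Z)\subset\{0\},\qquad Y=\widehat{\pi(\Gamma)},\qquad W=Y\setminus(T\cup\pi(\Gamma)).$$
Since $\pi$ is polynomial, it maps $(X,Z)$ into $(Y,T)$. By the choice of $N$, it maps $N$ into $W$. The set $W$ is open in $Y$, and it is an analytic curve by (A).

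**Step 3: a disc near $x$ is pulled back from $Y$.** The compact set $\pi(X\setminus N)$ omits $\pi(x)$. The set $W_{\rm sing}$ is countable and closed in $W$. Hence there is a disc $D\subset N$ whose image $D'=\pi(D)$ misses both sets.

Now $\pi:D\to W\setminus W_{\rm sing}$ is an injective holomorphic map of Riemann surfaces. So $D'$ is open in $Y$, and $\pi:D\to D'$ is a homeomorphism. Also $\pi^{-1}(D')=D$, because $D'$ misses $\pi(X\setminus N)$ and $\pi$ is injective on $N$. We obtain a commutative square
$$\begin{array}{ccc}
H^2(Y,Y\setminus D')&\longrightarrow&H^2(Y,T)\\[2pt]
\big\downarrow{\scriptstyle\pi^*}&&\big\downarrow{\scriptstyle\pi^*}\\[2pt]
H^2(X,X\setminus D)&\longrightarrow&H^2(X,Z).
\end{array}$$
The left arrow is an isomorphism by (T1). The upper right group is zero, since $H^1(T)=0$ and, by (B), $H^2(Y)=0$. Thus the bottom arrow is zero, which is (2). ∎

## 4. Proof of Theorem 2

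We use the standard dictionary between a commutative unital complex Banach algebra $B$ and its maximal ideal space $\mathfrak M(B)$.

- **Shilov** [7, §III.6]. The indicator of each clopen subset of $\mathfrak M(B)$ is the Gelfand transform of an idempotent.
- **Arens–Royden** [7, §III.7]. There is a natural isomorphism $B^\times/\exp B\cong H^1(\mathfrak M(B))$.
- **Novodvorskii–Taylor** [12, §7.5]. The Gelfand transform induces a bijection between isomorphism classes of finitely generated projective $B$-modules and of complex vector bundles on $\mathfrak M(B)$. This is used only in (b).

**(a)** Put $A_0=A\cap BV(I)$. Regard each finite set $F\subset A_0$ as a map $I\to\mathbb C^F$, and let $v(t)$ be its variation up to $t$. Then $F=\gamma\circ v$, where $\gamma$ is $1$-Lipschitz on the bounded set $v(I)$. Extend $\gamma$ by continuity to $\overline{v(I)}$, and affinely across the gaps. This gives a rectifiable curve containing $\overline{F(I)}$, so $\overline{F(I)}$ is admissible. Let $X_F$ be its hull.

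The sets $X_F$ form an inverse system under coordinate projections. A point of the limit is a function $\chi:A_0\to\mathbb C$ such that
$$|P(\chi(f_1),\dots,\chi(f_m))|\le\sup_I|P(f_1,\dots,f_m)|$$
for all polynomials $P$ and all $f_j\in A_0$. Such a function preserves polynomial relations and satisfies $|\chi(f)|\le\sup_I|f|\le\|f\|_A$. It therefore extends uniquely to a character of $A$. Conversely, every character satisfies these inequalities by (1). Restriction to $A_0$ is thus a continuous bijection, and hence a homeomorphism,
$$\mathfrak M\cong\varprojlim X_F .$$

For $b\in A$ write $Z_b=\{\chi\in\mathfrak M:\chi(b)=0\}$. If $b\in A_0$, then $Z_b$ is the limit, over $F\ni b$, of the zero sets in $X_F$ of the coordinate indexed by $b$. Inverse limits of compact Hausdorff spaces preserve the bound $\dim\le2$ [6, Thm. 3.3.6], and Čech cohomology of compact pairs is continuous [5, Thm. X.3.1]. Theorem 1 therefore gives $\dim\mathfrak M\le2$ and
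$$H^2(\mathfrak M,Z_b)=0\qquad(b\in A_0).\tag{3}$$
Taking $b=1$ proves (a).

**(b)** Let $E$ be the vector bundle of $M$. The sets $\mathfrak M_r$ on which $E$ has rank $r$ form a finite clopen partition of $\mathfrak M$. Let $p_r\in A$ be the corresponding idempotents.

On a compact space of dimension at most two, a complex bundle of constant positive rank is the sum of a line bundle and a trivial bundle. Line bundles are classified by $H^2$. So (a) shows that $E$ is trivial on each $\mathfrak M_r$. Hence $M\cong\bigoplus_r(p_rA)^r$, as required. If $A\subset C(I)$, its only idempotents are $0$ and $1$, so $M$ is free.

**(c)** This is the standard extension argument; compare [4]. Let $aA+bA=A$. If $b$ is invertible, then $1\in a+bA$. Otherwise put $J=\overline{bA}$. Then $A/J$ has maximal ideal space $Z_b$, and $a$ is invertible modulo $J$.

By (3), the restriction $H^1(\mathfrak M)\to H^1(Z_b)$ is onto. The Arens–Royden theorem gives $u\in A^\times$ and $c\in A$ with $ue^c\in a+J$. Since $A^\times$ is open and $a+bA$ is dense in $a+J$, the coset $a+bA$ also contains an invertible element. ∎

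## 5. Proof of Theorem 3

Only here do we need the Stolzenberg–Alexander form of (A) [11, Thm. 3.1.1].

**(A′)** *If $T\subset\mathbb C^n$ is compact and polynomially convex and $\Gamma$ is admissible, then $\widehat{T\cup\Gamma}\setminus(T\cup\Gamma)$ is a possibly empty analytic subset of $\mathbb C^n\setminus(T\cup\Gamma)$ of pure dimension one.*

Let $Z\subset X$ be compact and polynomially convex. Step 1 is unchanged.

In Step 2, choose a polynomial $f$ with $|f|<1$ on $Z$ and $|f|>1$ somewhere on $C$. After adding a small multiple of a coordinate if necessary, $f$ is nonconstant on $C$. Choose $N$, $x$ and $h$ as before, requiring also that $|f|>1$ on $N$. Put
$$\pi=(f,h),\qquad T=\{|w_1|\le1,\ |w_2|\le\max\nolimits_X|h|\},$$
$$Y=\widehat{T\cup\pi(\Gamma)},\qquad W=Y\setminus(T\cup\pi(\Gamma)).$$
Again $\pi$ maps $(X,Z)$ into $(Y,T)$, maps $N$ injectively into $W$, and takes the value $\pi(x)$ only at $x$. The set $W$ is an analytic curve by (A′), and $H^1(T)=0$. Step 3 applies verbatim and gives $H^2(X,Z)=0$.

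Now let $b$ be any noninvertible element of $A$. Let $Z_F\subset X_F$ be the hull of the image of $Z_b$. Clearly $Z_b\subset\varprojlim Z_F$. Conversely, if $\chi\in\varprojlim Z_F$, then
$$|\chi(g)|\le\max_{\psi\in Z_b}|\psi(g)|\qquad(g\in A_0).$$
By density this also holds for $g=b$, so $\chi\in Z_b$. Thus $Z_b=\varprojlim Z_F$, and continuity gives $H^2(\mathfrak M,Z_b)=0$. The proof of Theorem 2(c) now applies. ∎

For example, the uniform closure of the polynomials on any rectifiable curve in $\mathbb C^n$ has stable rank one. For the unit circle this is the known theorem on the disc algebra [10].

## 6. Hypothesis (1) cannot be omitted

Let
$$K=\{z\in\mathbb C^3: z_1^2+z_2^2+z_3^2=1,\ |z|\le2\}.$$
This set is polynomially convex, so it is the maximal ideal space of $P(K)$, the uniform closure of the polynomials on $K$. The map $x+iy\mapsto(x/|x|,y)$ identifies $K$ with a closed disc bundle in the tangent bundle of $S^2=K\cap\mathbb R^3$. The algebra $P(K)$ violates all three conclusions of Theorem 2:

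- We have $\dim K=4$ and $H^2(K)=\mathbb Z$.
- The space $K$ is connected, and the idempotent $\frac12\begin{pmatrix}1+z_3&z_1-iz_2\\ z_1+iz_2&1-z_3\end{pmatrix}$ defines the nontrivial Hopf bundle on $S^2$.
- The functions $z_1+iz_2$ and $z_3$ generate the unit ideal. But for every $h\in P(K)$, the function $z_1+iz_2+hz_3$ has winding number one on the equator of $S^2$, so it has a zero.

Nevertheless, $P(K)$ is isomorphic to an algebra of smooth functions on $[0,1]$. Its elements are holomorphic on the connected complex surface $K\cap\{|z|<2\}$, which is dense in $K$. Take a coordinate chart $(\zeta,w)$ on this surface containing the closed unit bidisc. In it, consider the smooth arc $\gamma(t)=(t,e^{-1/t})$ for $0\le t\le1$, with $\gamma(0)=(0,0)$.

Near the origin, a nonzero $u\in P(K)$ has the form $w^kv(\zeta,w)$ with $v(\zeta,0)\not\equiv0$. For small $t>0$,
$$v(\gamma(t))=v(t,0)+O(e^{-1/t})\ne0.$$
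So $u\mapsto u\circ\gamma$ is injective. Its image, with the norm of $P(K)$, is a Banach function algebra contained in $BV[0,1]$ for which (a), (b) and (c) all fail.
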